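\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{fullpage,times,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\win}{\operatorname{win}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{The Secretary Returns, by Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the returning secretary problem, each of $n$ secretaries appears twice, at independent uniformly random times, and can be hired up to and including his second appearance. Vardi showed that, as $n\to\infty$, it is optimal to wait until time $\mu\approx0.272626$ and then hire the best secretary seen so far when he returns. This rule hires the best of all with probability at least $0.76797$.

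We give a short, self-contained proof of this theorem. Two symmetry arguments replace the recurrences, backward inductions and differential equations of earlier proofs. The proof also yields the exact optimal rule for every $n$, and shows that the bound $0.76797$ holds for every $n$.
\end{abstract}

\section{Introduction}

In the \emph{secretary problem} \cite{Lin61,Dyn63}, an employer meets $n$ applicants in random order and wants to hire the best one. He can compare the applicants he has met, but he must decide on each of them on the spot. The optimal rule lets about $n/e$ applicants pass and hires the next one who beats all his predecessors. Its success probability tends to $1/e$.

In the \emph{returning secretary problem} \cite{Var14}, every applicant comes twice, and the decision may wait until the second visit. Equivalently, every applicant has an identical twin, and either of the two best twins will do \cite{GKM12}. The limiting success probability then rises to $0.767974\ldots$. The known derivations of this number take considerably more calculation than the derivation of $1/e$. We show that nearly all of the extra calculation can be avoided.

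\subsection{Our Results}

We reprove the main theorem of \cite{Var14}: the time threshold $\mu\approx0.272626$ is asymptotically optimal among all strategies, and it succeeds with probability at least $0.76797$ (Theorem~\ref{thm:main}). Along the way we recover the optimal rule for each $n$, and the success probability $\frac{2n+1}{3n}$ of the rule that does not wait at all.

The proof rests on two symmetries. First, suppose that the best secretary has not yet appeared and that the best one seen so far has not yet returned. Then only three future arrivals matter: that return, and the two arrivals of the best secretary. A newcomer may take over the lead, but he too has exactly one arrival left, so there are still three. They are equally likely to come next, and only one of them makes us lose. Second, if $D$ secretaries have appeared and $R$ of them have returned, then the best of them has returned with probability $R/D$. What remains is two telescoping sums and the law of large numbers.

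\subsection{Related Work}

See \cite{Fer89} for the history of the secretary problem and \cite{Bru84} for its formulation with random arrival times. Garrod, Kubicki and Morayne \cite{GKM12} solved the twins version, finding the optimal threshold and the limiting constants. Vardi \cite{Var14} independently introduced the returning model. He also studied its matroid and matching versions, which we do not treat; Hoefer and Wilhelmi \cite{HW18} continued that line. Grau Ribas \cite{Gra19} solved the problem again using differential equations, and Bay\'on et al.\ \cite{BFG20} extended that method to more than two visits. The most recent proof we know is by Hsiau and Lin \cite{HL25}. Other variants allow general waiting times \cite{KPV19} or uncertain returns \cite{AS26}. For \cite{GKM12} and \cite{Gra19} we rely on the accounts in \cite{BFG20,HL25}.

\subsection{Comparison with Earlier Proofs}

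The closest proof is that of Hsiau and Lin, and we share its outline. The formulas in our Lemma~\ref{lem:ab} are their Lemma~2.1, and the threshold in our Lemma~\ref{lem:opt} is that of \cite{GKM12,HL25}. What is new, to our knowledge, is how the two laborious steps are done.

\begin{enumerate}
\item \emph{The value of accepting the next opportunity.} In \cite{HL25} this is verified by two double backward inductions over a time-dependent Markov chain. In \cite{Var14} a special case is found by summing products over all rounds. Here the first symmetry gives the value directly.
\item \emph{The limiting success probability.} In \cite{HL25} this is the limit of a sum of products, and its evaluation is only indicated. In \cite{BFG20} it comes from a system of differential equations, under an assumption of uniform convergence. In \cite{Var14} it comes from a recursion and a power series, and the passage between count thresholds and time thresholds is informal. Here the second symmetry gives one formula, \eqref{eq:value}, that covers both kinds of threshold.
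\end{enumerate}

For optimality we write out the standard telescoping argument behind the monotone case of optimal stopping \cite{CR61}. The monotonicity in $n$ in Theorem~\ref{thm:main} parallels that in Bruss's $1/e$-law \cite{Bru84}. The only outside result we use is the Glivenko--Cantelli theorem.

\subsection{Paper Organization}

Section~\ref{sec:model} fixes the model. Section~\ref{sec:main} contains the proof: we evaluate the rule that does not wait, deduce the optimal rule, and pass to the limit.

\section{Model and Preliminaries}
\label{sec:model}

There are $n$ strictly ranked secretaries, and each receives two independent uniform arrival times in $[0,1)$. The $2n$ arrivals, in order of time, are the \emph{rounds}. A secretary is \emph{present} from his first arrival until his second, which is his \emph{return}; after that he is \emph{gone}. A strategy may hire one secretary, while he is present or upon his return. It \emph{wins} if he is the best of all $n$.

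Number the secretaries in order of first arrival. The \emph{schedule} lists the time of each round and the number of the secretary who appears in it. Since the $n$ pairs of times are i.i.d., the ranking of the numbered secretaries is a uniform permutation, independent of the schedule. The \emph{history} consists of the schedule so far and the relative order of the secretaries seen so far. A strategy may use $n$, the history, the clock and random coins. Let $\OPT_n$ be the largest winning probability of any strategy.

A \emph{moment} is either a fixed time or the time of a round that can be recognized from the history when it occurs. The \emph{candidate} is the best secretary seen so far.

\begin{obs}\label{obs:basic}
Condition on the history at a moment when $d\ge1$ secretaries have been seen.
\begin{enumerate}[label=(\roman*),noitemsep]
\item For $d\le j\le n$, the candidate is the best of the first $j$ secretaries with probability $d/j$.
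\item Even given the true ranks of the secretaries seen, all outstanding arrivals are equally likely to come next.
\end{enumerate}
\end{obs}

\begin{proof}
(i) The best of the first $j$ is among the first $d$ with probability $d/j$, independently of the schedule and of the relative order of the first $d$. (ii) The past says only that the outstanding times lie in the future, so they are i.i.d.\ uniform on the remaining interval.
\end{proof}

Call a return of the candidate a \emph{chance}. The chances depend only on the input, and the last one is the return of the best secretary. We may assume that a strategy hires only at chances. Indeed, instead of hiring a secretary, it can wait for his return and hire him if he is then the candidate, and this never turns a win into a loss.

We write
\[
h(d)=\sum_{j=d}^{n-1}\frac1j,\qquad\text{so that}\qquad 0\le h(d)-\ln\frac nd\le\frac1d\qquad(1\le d\le n).
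\]

\section{The Returning Secretary}
\label{sec:main}

\subsection{The No Waiting Case}

We first find the value of accepting the next chance, starting from any history.

\begin{lemma}\label{lem:ab}
Condition on the history at a moment when $d\ge1$ secretaries have been seen. Accepting the next chance wins with probability
\begin{align*}
a(d)&=\frac23+\frac d{3n}&&\text{if the candidate is present,}\\
b(d)&=\frac23\Bigl(1-\frac dn\Bigr)+\frac{d}{3n}\,h(d)&&\text{if the candidate is gone.}
\end{align*}
\end{lemma}

\begin{proof}
Suppose that the candidate is present. With probability $d/n$ he is the best secretary, and we win. Otherwise the best secretary has not yet appeared. In that case call three outstanding arrivals \emph{decisive}: the two arrivals of the best secretary, and the return of whoever is currently the candidate.

An arrival that is not decisive either leaves the candidate unchanged or replaces him by a newcomer, who is also present. So until a decisive arrival occurs there are exactly three of them, and by Observation~\ref{obs:basic}(ii) they are equally likely to occur in each round. Hence the first decisive arrival is the candidate's return with probability $1/3$, and then we lose. With probability $2/3$ it belongs to the best secretary; the next chance is then his return, and we win. Thus $a(d)=\frac dn+\frac23\bigl(1-\frac dn\bigr)=\frac23+\frac d{3n}$.

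Now suppose that the candidate is gone. There is no further chance until a newcomer beats him. By Observation~\ref{obs:basic}(i), the first to do so is the $j$th secretary with probability $\frac d{j-1}-\frac dj$, and at that moment the first case applies. Therefore
\[
b(d)=\sum_{j=d+1}^n\Bigl(\frac d{j-1}-\frac dj\Bigr)\Bigl(\frac23+\frac j{3n}\Bigr)
=\frac23\Bigl(1-\frac dn\Bigr)+\frac d{3n}\sum_{j=d+1}^n\frac1{j-1}.\qedhere
\]
\end{proof}

After the first round, $d=1$ and the candidate is present. This gives the following.

\begin{corollary}\label{cor:nowait}
Accepting the first chance wins with probability $a(1)=\frac{2n+1}{3n}$.
\end{corollary}

\subsection{The Optimal Rule}

Consider a chance at which $d$ secretaries have been seen. Passing it up in favor of the next one changes the winning probability by
\[
g(d)=b(d)-\frac dn=\frac d{3n}\Bigl(\frac{2n}d+h(d)-5\Bigr).
\]
The expression in parentheses decreases in $d$ and equals $-3$ at $d=n$. Let $d_n$ be the least $d$ at which it is at most $0$. Then $g(d)>0$ if and only if $d<d_n$.

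\medskip
\begin{algorithm}[H]
\caption{Count threshold}\label{alg:count}
Reject every chance until $d_n$ distinct secretaries have been seen\;
Accept the next chance\;
\end{algorithm}

\begin{lemma}\label{lem:opt}
For every $n$, Algorithm~\ref{alg:count} wins with probability $\OPT_n$.
\end{lemma}

\begin{proof}
Take any strategy that hires only at chances, and fix its coins. Let $D_k$ be the number of secretaries seen at the $k$th chance. Let $W_k$ be the indicator that the $k$th chance exists and is the return of the best secretary. A strategy that rejects exactly $m$ chances wins if and only if $W_{m+1}=1$, so
\[
\mathbf 1_{\win}=W_1+\sum_{k\text{ rejected}}(W_{k+1}-W_k).
\]
The history at the $k$th chance determines whether that chance is reached and rejected. Given this history, $W_k$ has mean $D_k/n$ by Observation~\ref{obs:basic}(i), and $W_{k+1}$ has mean $b(D_k)$ by Lemma~\ref{lem:ab}. With Corollary~\ref{cor:nowait}, this gives
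\[
\Pr[\win]=\frac{2n+1}{3n}+\expect\Bigl[\,\sum_{k\text{ rejected}}g(D_k)\Bigr].
\]
On every input, the sum is largest when the rejected chances are exactly those with $g(D_k)>0$, that is, with $D_k<d_n$. Since $D_k$ increases with $k$, these are the chances that Algorithm~\ref{alg:count} rejects.
\end{proof}

Algorithm~\ref{alg:count} ignores the clock, so it is also optimal when only the order of the $2n$ arrivals is observed.

The function $\varphi(s)=2/s-\ln s-5$ decreases strictly from $+\infty$ to $-3$ on $(0,1]$. Let $\sigma$ be its root, and let $\mu\in(0,1)$ solve $2\mu-\mu^2=\sigma$:
\[
\sigma=0.4709265\ldots,\qquad \mu=1-\sqrt{1-\sigma}=0.2726256\ldots.
\]
For fixed $s\in(0,1]$ and $d=\lceil sn\rceil$, we have $2n/d+h(d)-5\to\varphi(s)$. Taking $s$ on either side of $\sigma$ shows that
\begin{equation}\label{eq:dn}
d_n/n\to\sigma.
\end{equation}

\subsection{The Limiting Success Probability}

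The algorithm of \cite{Var14} uses the clock in place of the count.

\medskip
\begin{algorithm}[H]
\caption{Time threshold with parameter $t\in(0,1)$}\label{alg:time}
Reject every chance until time $t$\;
Accept the next chance\;
\end{algorithm}
\medskip

Both algorithms accept the first chance after a moment that depends only on the schedule, so we can analyze them together. Let $D(u)$ and $R(u)$ count the secretaries who, by time $u$, have appeared and have returned, respectively. The Glivenko--Cantelli theorem says that the empirical distribution function of $n$ i.i.d.\ samples converges uniformly to the true distribution function, almost surely. Applied to the minimum and to the maximum of each secretary's two times, it gives
\begin{equation}\label{eq:lln}
D(u)/n\to2u-u^2\quad\text{and}\quad R(u)/n\to u^2\qquad\text{uniformly in $u$, in probability.}
\end{equation}

\begin{lemma}\label{lem:limit}
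For each $n$, let $T$ be a moment that is recognized from the schedule alone, and suppose that $T\to t\in(0,1)$ in probability. Then the probability of winning by accepting the first chance after $T$ tends to
\[
P(t)=\frac13\bigl(2+s-t^2(3+\ln s)\bigr),\qquad\text{where } s=2t-t^2.
\]
\end{lemma}

\begin{proof}
Condition on the schedule up to $T$, and write $D=D(T)$ and $R=R(T)$. Suppose that $D\ge1$. The ranking is independent of the schedule, so each of the $D$ secretaries seen is equally likely to be the candidate. The candidate is therefore gone with probability $R/D$. By Lemma~\ref{lem:ab}, the conditional probability of winning is
\begin{equation}\label{eq:value}
\Bigl(1-\frac RD\Bigr)a(D)+\frac RD\,b(D)=\frac13\Bigl(2+\frac Dn-\frac Rn\bigl(3-h(D)\bigr)\Bigr).
\end{equation}
By \eqref{eq:lln}, $D/n\to s>0$ and $R/n\to t^2$ in probability, and hence $h(D)\to-\ln s$. So the conditional probability of winning tends to $P(t)$ in probability. It lies in $[0,1]$, so its mean tends to $P(t)$ as well.
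\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:time} with parameter $\mu\approx0.272626$ is asymptotically optimal for the returning secretary problem: both its winning probability and $\OPT_n$ tend to
\[
P(\mu)=0.767974\ldots.
\]
No other parameter is asymptotically optimal. Moreover, the algorithm hires the best secretary with probability at least $P(\mu)>0.76797$ for every $n$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:limit} with $T=t$ shows that the winning probability of Algorithm~\ref{alg:time} tends to $P(t)$. For Algorithm~\ref{alg:count}, let $T$ be the first arrival time of the $d_n$th secretary. Then $D(T)/n=d_n/n\to\sigma$ by \eqref{eq:dn}. By \eqref{eq:lln}, $2T-T^2\to\sigma$, and so $T\to\mu$, in probability. Lemmas~\ref{lem:opt} and~\ref{lem:limit} now give $\OPT_n\to P(\mu)$. Differentiating gives $P'(t)=\frac{2t}3\,\varphi(2t-t^2)$, so $\mu$ is the only maximizer of $P$.

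Finally, Algorithm~\ref{alg:time} wins exactly when the return of the best secretary is the only chance after time $t$. If we add a secretary who is worse than all the others, every chance remains a chance and the best secretary is unchanged. This cannot turn a loss into a win. So the winning probability is non-increasing in $n$, and is always at least its limit $P(t)$.
\end{proof}

The last paragraph holds for every $t$. Since $P(0.272626)=0.767974\ldots$ as well, the bound $0.76797$ also holds for the rounded parameter stated in \cite{Var14}.

\end{document}
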